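# Well-posedness of the inverse boundary crossing problem for diffusions with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse boundary crossing problem asks for a boundary whose first hitting time by a process $X$ has a prescribed law. We show that it is solvable for every law, with a unique hitting time, for every Itô process whose volatility is locally bounded above and below and whose drift is locally square integrable. No continuity of the coefficients and no Markov property is assumed. For uniformly elliptic diffusions with bounded measurable coefficients, we recover the boundary from a variational inequality and prove that the hitting time depends Hölder continuously on its law. The main tool is an anti-concentration inequality for $\min(X-b)$ that is uniform in the boundary $b$. None of the three local conditions can be dropped. In particular, existence fails for some regular, time-homogeneous, driftless diffusions on the line.

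## 1. Introduction

Fix a filtered probability space $(\Omega,\{\mathcal F_t\},\mathbb P)$ with the usual conditions, carrying a Brownian motion $W$. Let $\{X_t\}_{t\ge0}$ be a continuous adapted process with
$$dX_t=\mu_t\,dt+\sigma_t\,dW_t\qquad\forall t>0,$$
where $\mu$ and $\sigma>0$ are progressively measurable and $X_0$ is arbitrary. We use three hypotheses, in increasing order of strength.

- **(H1)** Almost surely, $\sup_{[s,t]}(\sigma+\sigma^{-1})+\int_s^t\mu_u^2\,du<\infty$ for all $0<s<t$.
- **(H2)** For a constant $\kappa\ge1$, we have $\kappa^{-1}\le\sigma\le\kappa$ and $|\mu|\le\kappa$.
- **(H3)** $\mu_t=\mu(X_t,t)$ and $\sigma_t=\sigma(X_t,t)$ for Borel functions obeying the bounds in (H2).

A *boundary* is an upper-semi-continuous function $b:(0,\infty)\to[-\infty,\infty]$. Its hitting time and strict crossing time are
$$\tau_b=\inf\{t>0\mid X_t\le b(t)\},\qquad \tau_b^\circ=\inf\{t>0\mid X_t<b(t)\}.$$
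The survival probability and survival distribution are
$$\mathcal P[b](t)=\mathbb P(\tau_b>t),\qquad w_b(x,t)=\mathbb P(\tau_b>t,\ X_t>x).$$
Two problems arise.

1. *The boundary crossing problem*: given $b$, determine $\mathcal P[b]$.
2. *The inverse boundary crossing problem*: given $p$, find $b$ with $\mathcal P[b]=p$.

The second goes back to Shiryaev [see Zucca and Sacerdote (2009)]. Anulova (1980) obtained existence for reflected Brownian motion, and Avellaneda and Zhu (2001) formulated a free boundary problem. Cheng et al. (2006) constructed viscosity solutions of the variational inequality
$$\max\{\mathcal Lw,\ w-p\}=0,\qquad w(x,0)=\mathbb P(X_0>x),\tag{1.1}$$
where $\mathcal Lw=w_t-\frac12(\sigma^2w_x)_x+\mu w_x$. Chen et al. (2011, Theorem 1) showed that (1.1) yields the unique solution of the inverse problem. They assume (H3), smooth coefficients with bounded derivatives, and a continuous positive $p$.

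For Brownian motion, Ekström and Janson (2016) and Beiglböck et al. (2018) allow arbitrary laws. Chen, Chadam and Saunders (2022) study smoothness of $b$, and Deng and Zhang (2026) treat the variational inequality with reflection. Klump and Savov (2023) prove existence for right-continuous, quasi-left-continuous processes with atomless marginals, under the assumption that
$$\tau_b=\tau_b^\circ\quad\text{a.s., for every boundary }b.\tag{1.2}$$
They obtain uniqueness for order-preserving Markov processes. They verify (1.2) for Lévy processes with atomless marginals, and for time-homogeneous diffusions with $\sigma\in C^1$ and locally bounded drift.

For diffusions, the obstacle to removing smoothness is (1.2). Chen et al. (2011) prove it by transforming to $\sigma\equiv1$ and translating Brownian paths, which is not possible when $\sigma$ is merely measurable. For uncertain volatility, Song (2011) treats constant levels, and Liu, Peng and Wang (2018) treat domains with an exterior ball condition. The boundaries produced by the inverse problem have no such regularity.

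Let $P$ be the set of right-continuous nonincreasing $p:[0,\infty)\to[0,1]$ with $p(0)=1$, so that $P$ represents all laws on $(0,\infty]$. With $b_-(t)=\limsup_{s\nearrow t}b(s)$, put
$$\begin{aligned}
P_+&=\{p\in P\mid p>0\},& P_0&=\{p\in P_+\mid p\text{ is continuous}\},\\
B_+&=\{b\mid b<\infty,\ \tau_b>0\text{ a.s.}\},& B_0&=\{b\in B_+\mid b=b_-\}.
\end{aligned}$$
Given (1.2), $B_0$ and $P_0$ are the classes of Chen et al. (2011). Our main result is as follows. Hypo-convergence and weak solutions are defined in Sections 3 and 4.

**Theorem 1.**

1. *Assume (H1). For every $p\in P$ there is a boundary $b$ with $\mathcal P[b]=p$, and $p$ determines $\tau_b$ almost surely. If $p_n,p\in P$ and $p_n\to p$ at the continuity points of $p$, the corresponding hitting times converge in probability in $[0,\infty]$.*

2. *Assume (H2). Then $\mathcal P$ is a bijection of $B_+$ onto $P_+$, and of $B_0$ onto $P_0$. Its inverse $\mathcal B$ turns convergence at continuity points into hypo-convergence.*

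3. *Assume (H3). For every $p\in P$, problem (1.1) has a unique weak solution $w$. It equals $w_b$ whenever $\mathcal P[b]=p$. For $p\in P_+$,*
$$\mathcal B[p](t)=\inf\{x\mid w(x,t)<p(t)\}\qquad\forall t>0.$$

4. *Let $p_i=\mathcal P[b_i]\in P$ and $\tau_i=\tau_{b_i}$ for $i=1,2$, and let $0<\delta\le t\le T$. There are $\alpha=\alpha(\kappa)>0$ and $C=C(\kappa,\delta,T)$ such that the following hold for $h,\eta\in(0,1)$.*

   *(a) Under (H2), suppose each $s\in[\delta,t]$ admits $s'$ with $|s'-s|\le h$ and $b_2(s')\ge b_1(s)-\sqrt h$. Then*
   $$\mathbb P(\delta\le\tau_1\le t,\ \tau_2>t+h)\le Ch^\alpha.$$

   *(b) Under (H3), suppose $|p_1-p_2|\le\eta$ on $[0,T]$. Then*
   $$\mathbb P(\delta\le\tau_1\le t<\tau_2)\le C\eta^\alpha.$$

Hypothesis (H1) allows, for instance, any positive continuous stochastic volatility. The theorem rests on an estimate for
$$Z_J(b)=\min_{t\in J}\{X_t-b(t)\},$$
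where $J\subset(0,\infty)$ is a compact interval, possibly a point.

**Theorem 2.** *Under (H2) there are $\alpha_1=\alpha_1(\kappa)>0$ and $C=C(\kappa,\delta,T)$ such that, for every boundary $b$ and every $J\subset[\delta,T]$,*
$$\mathbb P(|Z_J(b)|\le\varepsilon)\le C\varepsilon^{\alpha_1}\qquad\forall\varepsilon>0.\tag{1.3}$$
*Under (H1),*
$$\mathbb P(Z_J(b)=0)=0\qquad\text{for all }b\text{ and }J.\tag{1.4}$$

One might expect existence for every regular diffusion on $\mathbb R$ with atomless marginals. This is false, as the first part of the next theorem shows.

**Theorem 3.**

1. *Let $a_\pm<1/2$, let $\sigma(x)=|x|^{a_\pm}$ for $\pm x>0$, and let $\sigma(0)=1$. Let $dX=\sigma(X)\,dW$ with $X_0=0$. If $a_-\ge a_+$, the conclusions of Theorem 1(1) hold. If $a_-<a_+$, some $p\in P_0$ is not attained by any boundary.*
2. *For every $q\in[1,2)$ there is a diffusion with $\sigma\equiv1$ and $\int_0^t|\mu_s|^q\,ds<\infty$ a.s. for all $t$, for which some $p\in P_0$ is not attained.*
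3. *The best exponent in (1.3) tends to $0$ as $\kappa\to\infty$, even under (H3) with $\mu\equiv0$.*

The choices $(a_-,a_+)=(-a,0)$ and $(0,a)$, with $a>0$ small, show that neither bound on $\sigma$ in (H1) can be replaced by integrability of any fixed power. Part 2 shows that the exponent $2$ for the drift is optimal. We do not determine the best value of $\alpha$, or whether Theorem 1(4b) holds under (H2) alone.

The idea behind Theorem 2 is the following. Suppose $X$ nearly touches $b$ at time $t$ and does not cross it. At most scales, $b$ must fall steeply to the right of $t$, or $X$ would have many chances to cross. At most scales, $b$ cannot be much higher to the left of $t$, or $X$ would have moved too fast. But a steep fall to the right of one point is a steep rise to the left of another. So the times with both properties form a very small set, and a union bound applies.

Section 2 carries out this argument. Section 3 treats existence and uniqueness, Section 4 the variational inequality, and Section 5 the Hölder estimates. Section 6 contains the counterexamples.

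## 2. Near contacts with rough boundaries

Unless it is identically infinite, $Z_J(b)$ is a Lipschitz function of the path in the uniform norm. It is therefore measurable, and so are $\tau_b$ and $\tau_b^\circ$. If either of these times equals $t\in(0,\infty)$, then
$$b_-(t)\le X_t\le b(t).\tag{2.1}$$

Through Proposition 1 we assume (H2) with $\mu\equiv0$. We write $\operatorname{osc}_IX=\max_IX-\min_IX$. Fixed-time bounds like part 3 below are known for elliptic martingales; see Gurel-Gurevich, Peres and Zeitouni (2014) and Armstrong and Zeitouni (2016).

**Lemma 2.1.** *Let $\theta$ be a bounded stopping time, and let $h>0$ be bounded and $\mathcal F_\theta$-measurable.*

1. *For $A>0$, $\ \mathbb P(X_{\theta+h}-X_\theta<-A\sqrt h\mid\mathcal F_\theta)\ge c(\kappa,A)>0$.*
2. *$\mathbb E[\exp(h^{-1/2}\operatorname{osc}_{[\theta,\theta+2h]}X)\mid\mathcal F_\theta]\le C_0(\kappa)$.*
3. *With $\gamma=\kappa^{-4}$, we have $\mathbb P(|X_t-x|\le r)\le2r^\gamma$ for $t\ge1$, $x\in\mathbb R$ and $r>0$.*

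**Proof.** The process $(X_{\theta+hu}-X_\theta)/\sqrt h$, $u\ge0$, is a martingale with the same volatility bounds. Let $\Delta$ be its value at $u=1$. In parts 1 and 2 we condition on $\mathcal F_\theta$.

1. The exponential martingale gives $\mathbb Ee^{-\lambda\Delta}\ge e^{\lambda^2/(2\kappa^2)}$ and $\mathbb Ee^{-2\lambda\Delta}\le e^{2\lambda^2\kappa^2}$. Choose $\lambda>0$ with $e^{\lambda^2/(2\kappa^2)}\ge e^{\lambda A}+1$. Then
$$1\le\mathbb E[e^{-\lambda\Delta};\Delta<-A]\le e^{\lambda^2\kappa^2}\,\mathbb P(\Delta<-A)^{1/2}.$$

2. On $[0,2]$, the rescaled martingale is a Brownian motion, independent of $\mathcal F_\theta$, run for a time at most $2\kappa^2$.

3. Put $s=r^2+t-u$ and $f(y,u)=s^{-\gamma/2}\exp(-(y-x)^2/(2\kappa^2s))$. Then
$$f_u+\tfrac12\sigma^2f_{yy}=f\Big[\frac{\gamma-\sigma^2/\kappa^2}{2s}+\frac{(y-x)^2}{2\kappa^2s^2}\Big(\frac{\sigma^2}{\kappa^2}-1\Big)\Big]\le0.$$
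Hence $\mathbb Ef(X_t,t)\le\mathbb Ef(X_0,0)\le1$. On the event in question, $f(X_t,t)\ge r^{-\gamma}e^{-1/2}$. ∎

**Lemma 2.2.** *Let $\theta$ be a bounded stopping time. Let $u_1,\dots,u_n>0$ be bounded and $\mathcal F_\theta$-measurable, with $u_{j+1}\ge4u_j$. For each $A>0$ there is $q=q(\kappa,A)<1$ such that*
$$\mathbb P\big(X_{\theta+u_j}-X_\theta\ge-A\sqrt{u_j}\ \ \forall j\le n\big)\le2q^{n-1}.$$

**Proof.** Let $Y_j=(X_{\theta+u_j}-X_\theta)/\sqrt{u_j}$ and $\mathcal G_j=\mathcal F_{\theta+u_j}$. Then
$$\mathbb E[Y_{j+1}^2\mid\mathcal G_j]\le Y_j^2/4+\kappa^2.$$
If $|Y_j|\le2\kappa$, a next increment below $-2(A+\kappa)\sqrt{u_{j+1}-u_j}$ forces $Y_{j+1}<-A$. By Lemma 2.1, this has conditional probability at least some $c>0$. Set
$$D=\frac{4\kappa^2}{c},\qquad q=\frac{D+2\kappa^2}{D+4\kappa^2},\qquad V_j=(D+Y_j^2)\mathbf 1_{\{Y_1,\dots,Y_j\ge-A\}}.$$
On $\{V_j>0\}$ we have
$$\mathbb E[V_{j+1}\mid\mathcal G_j]\le
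\begin{cases}(1-c)D+2\kappa^2=D-2\kappa^2,&|Y_j|\le2\kappa,\\ D+Y_j^2/2,&|Y_j|>2\kappa.\end{cases}$$
Both bounds are at most $qV_j$. Since $\mathbb EV_1\le2D$, we get $D\,\mathbb P(V_n>0)\le\mathbb EV_n\le2Dq^{n-1}$. ∎

**Proposition 1.** *There are $C,\alpha_0>0$, depending only on $\kappa$, such that for every boundary $b$ and every integer $N\ge1$,*
$$\mathbb P\big(0\le Z_{[1,2]}(b)\le2^{-N}\big)\le C2^{-\alpha_0N}.$$

**Proof.** We may assume that $b<\infty$ and that $b=-\infty$ outside $[1,2]$. Put $\varepsilon=2^{-N}$ and call the event $E$. Let $\theta$ be the first $t\in[1,2]$ with $X_t\le b(t)+\varepsilon$, or $2$ if there is none. This is a stopping time, and on $E$
$$X\ge b\ \text{ on }[1,2],\qquad X_\theta\le b(\theta)+\varepsilon.\tag{2.2}$$

We first fix constants depending only on $\kappa$. Choose $z\in(0,1)$ and then $\eta>0$ so that
$$1+4z\le2^{\gamma/8},\qquad z^{-2\eta}\le2^{\gamma/8}.$$
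Choose $H$ so that $(4^N+1)C_0^{N+1}e^{-HN}\le2^{-N}$ for all $N\ge1$. Let $M=2+2H/\eta$.

For $t$ with $b(t)>-\infty$, define two subsets of $\{0,\dots,N-1\}$:
$$\begin{aligned}
R(t)&=\Big\{k\ \Big|\ \max_{[t+4^{-k-1},\,t+4^{-k}]}b\ge b(t)-M2^{-k}\Big\},\\
L(t)&=\Big\{k\ \Big|\ \max_{[t-4^{-k},\,t-4^{-k-1}]}b>b(t)+M2^{-k}\Big\}.
\end{aligned}$$
If $b(s)$ and $b(t)$ are finite, then
$$4^{-k-1}<t-s\le4^{-k}\quad\Longrightarrow\quad k\in R(s)\cup L(t).\tag{2.3}$$
Indeed, either $b(t)\ge b(s)-M2^{-k}$ or $b(s)>b(t)+M2^{-k}$.

*Step 1: $R(\theta)$ is rarely large.* Suppose $|R(\theta)|\ge\eta N$, and put $n=\lceil\eta N/2\rceil$. By a fixed rule, select $k_1>\dots>k_n$ of equal parity in $R(\theta)$. Let $\theta+u_j$ be the first maximizer of $b$ on $[\theta+4^{-k_j-1},\theta+4^{-k_j}]$. The maximum of $b$ over an interval is upper-semi-continuous in the endpoints, so these choices are Borel functions of $\theta$. Equal parity gives $u_{j+1}\ge4u_j$. When no selection is made, put $u_j=4^j$.

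On $E\cap\{|R(\theta)|\ge\eta N\}$, (2.2) gives
$$X_{\theta+u_j}-X_\theta\ge-M2^{-k_j}-\varepsilon\ge-2(M+1)\sqrt{u_j}\qquad\forall j\le n.$$
By Lemma 2.2,
$$\mathbb P(E,\ |R(\theta)|\ge\eta N)\le2q^{\eta N/2-1}.\tag{2.4}$$

*Step 2: $L(\theta)$ is rarely large.* We use a union bound over a time grid, as in the study of fast points by Orey and Taylor (1974). Put $X_t=X_0$ for $t<0$. For $g\in4^{-N}\mathbb Z\cap[1,2]$, consider the consecutive intervals
$$I_k=[g-2\cdot4^{-k},\,g-2\cdot4^{-k-1}]\quad(0\le k<N),\qquad I_N=[g-2\cdot4^{-N},\,g].$$
Let $\xi_k=2^k\operatorname{osc}_{I_k}X$ and $\Sigma_g=\sum_{k=0}^N\xi_k$. Successive conditioning and Lemma 2.1(2) give $\mathbb Ee^{\Sigma_g}\le C_0^{N+1}$. Thus, outside an event of probability at most $2^{-N}$, we have $\Sigma_g\le HN$ for every $g$.

On $E$, let $g$ be the first grid point not less than $\theta$. If $k\in L(\theta)$, then (2.2) provides $s\in[g-2\cdot4^{-k},g]$ with $X_s-X_\theta\ge(M-1)2^{-k}$. Hence $M-1\le\sum_{j\ge k}2^{k-j}\xi_j$. Summing over $k\in L(\theta)$ gives $(M-1)|L(\theta)|\le2\Sigma_g$. By the choice of $M$,
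$$\mathbb P(E,\ |L(\theta)|\ge\eta N)\le2^{-N}.\tag{2.5}$$

*Step 3: the remaining times are few.* Consider the deterministic set
$$K=\{t\mid b(t)>-\infty,\ |R(t)|<\eta N,\ |L(t)|<\eta N\}.$$
Split it into the classes $K_S=\{t\in K\mid R(t)\cup L(t)=S\}$, where $|S|\le2\eta N$. Take a subset of $K_S$ of diameter at most $4^{-k}$, with $k<N$. If $k\notin S$, then by (2.3) its diameter is at most $4^{-k-1}$. If $k\in S$, it can be cut into four sets of diameter at most $4^{-k-1}$.

By induction on $k$, the class $K_S$ is covered by $4^{|S|}$ closed subintervals of $[1,2]$ of length at most $4^{-N}=\varepsilon^2$. The number of such intervals needed to cover $K$ is at most
$$\sum_{|S|\le2\eta N}4^{|S|}\le z^{-2\eta N}(1+4z)^N\le\varepsilon^{-\gamma/4}.\tag{2.6}$$

*Step 4: the union bound.* Let $I$ be one of these intervals that meets $K$, and let $s$ maximize $b$ on $I$. On $E\cap\{\theta\in I\}$,
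$$0\le X_s-b(s)\le\varepsilon+\operatorname{osc}_IX.$$
Parts 2 and 3 of Lemma 2.1 give
$$\mathbb P(E,\ \theta\in I)\le C_0e^{-1/\sqrt\varepsilon}+2(2\sqrt\varepsilon)^\gamma\le C\varepsilon^{\gamma/2}.$$
By (2.6), $\mathbb P(E,\ \theta\in K)\le C\varepsilon^{\gamma/4}$. Adding (2.4) and (2.5) finishes the proof. ∎

**Proof of Theorem 2.** Assume (H2), first with $\mu\equiv0$. Set $b=-\infty$ outside $J$, and cover $[\delta,T]$ by finitely many intervals $[2^j\delta,2^{j+1}\delta]$. The minimum $Z_J(b)$ is attained on one of them. Parabolic scaling preserves the volatility bounds, so Proposition 1, applied to $b-\varepsilon$, gives (1.3) with exponent $\alpha_0$.

For general $\mu$, we may take $\mu=0$ after time $T$. Girsanov's theorem gives an equivalent measure $\mathbb Q$ under which the drift vanishes, with $\mathbb E_{\mathbb Q}(d\mathbb P/d\mathbb Q)^2\le e^{\kappa^4T}$. The Cauchy–Schwarz inequality gives (1.3) with $\alpha_1=\alpha_0/2$.

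Assertion (1.4) follows from a local statement that needs none of (H1)–(H3). For $0<r<s\le t$,
$$\mathbb P\Big(Z_{[s,t]}(b)=0,\ \ \sup_{[r,t]}(\sigma+\sigma^{-1})+\int_r^t\mu_u^2\,du<\infty\Big)=0.\tag{2.7}$$
To prove it, start a process $X^n$ from $X_r$ at time $r$, with coefficients
$$\sigma^n_u=(\sigma_u\vee n^{-1})\wedge n,\qquad \mu_u^n=\mu_u\mathbf 1\Big\{u\le t,\ \int_r^u\mu_v^2\,dv\le n\Big\}.$$
Since $\int(\mu^n/\sigma^n)^2\,du\le n^3$, an equivalent change of measure removes its drift. By (1.3), with time origin $r$, we have $\min_{[s,t]}(X^n-b)\ne0$ almost surely. On the event that the sum in (2.7) is at most $n$, we have $X^n=X$ on $[r,t]$ almost surely. Taking the union over $n$ proves (2.7). ∎

**Remark 2.1.** Property (1.4), with $J=\{t\}$, shows that $X_t$ is atomless for $t>0$. It also implies (1.2): if $\tau_b<\tau_b^\circ$, then $Z_J(b)=0$ for some $J\subset(0,\tau_b^\circ)$ with rational endpoints.

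## 3. Existence and uniqueness for the inverse problem

Uniqueness of the hitting time uses only continuity of the paths. The next lemma is a pathwise analogue of the $L^1$ contraction property of the cutting operator in De Masi et al. (2019). Call a random time $\rho\in(0,\infty]$ *compatible with* $b$ if $X\ge b$ on $(0,\rho)$ and $X_\rho\le b(\rho)$ when $\rho<\infty$. Both $\tau_b$ and $\tau_b^\circ$ are compatible with $b$ when they are positive.

**Lemma 3.1.** *Suppose $\tau=\tau_{b_1}>0$ a.s., and $\rho$ is compatible with $b_2$. If $\tau$ and $\rho$ have the same law, then $\tau=\rho$ a.s.*

**Proof.** Let $A=\{s\mid b_1(s)\ge b_2(s)\}$. If $\tau<\rho$, then $b_1(\tau)\ge X_\tau\ge b_2(\tau)$, so $\tau\in A$. If $\rho<\tau$, then $b_1(\rho)<X_\rho\le b_2(\rho)$, so $\rho\notin A$.

Fix $t>0$. Let $f$ equal $1$ on $A\cap(0,t]$, $-1$ on $(0,t]\setminus A$, and $0$ on $(t,\infty]$. The two observations give
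$$f(\tau)-f(\rho)\ge\mathbf 1\{\tau\wedge\rho\le t<\tau\vee\rho\}.$$
The left side has mean zero. Letting $t$ run over the positive rationals proves the lemma. ∎

For existence we follow the compactness method of Anulova (1980), in the form given by Klump and Savov (2023). We say that $b_n$ *hypo-converges* to $b$ if, for each $t>0$,

- $\limsup b_n(t_n)\le b(t)$ for every sequence $t_n\to t$;
- $b_n(t_n)\to b(t)$ for some sequence $t_n\to t$.

Every sequence of boundaries has a subsequence that hypo-converges to a boundary. If all such limits agree, the whole sequence hypo-converges [Dal Maso (1993), Chapter 8].

**Lemma 3.2.** *Assume (1.4). If $b_n$ hypo-converges to $b$ and*
$$\lim_{\delta\searrow0}\limsup_{n\to\infty}\mathbb P(\tau_{b_n}\le\delta)=0,\tag{3.1}$$
*then $\tau_{b_n}\to\tau_b$ in probability.*

**Proof.** If $X_t<b(t)$, then $X_{t_n}<b_n(t_n)$ for large $n$ along a suitable $t_n\to t$. Thus $\limsup\tau_{b_n}\le\tau_b^\circ=\tau_b$ a.s. Any limit point $r\in(0,\infty)$ of $\tau_{b_n}$ satisfies $X_r\le b(r)$, by (2.1), so $r\ge\tau_b$.

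Hence the only possible limit points are $0$ and $\tau_b$. For a metric $d$ on $[0,\infty]$ and $\varepsilon,\delta>0$, it follows that $\mathbb P(d(\tau_{b_n},\tau_b)>\varepsilon,\ \tau_{b_n}>\delta)\to0$. Now use (3.1). ∎

**Proof of Theorem 1(1).** We use only (1.4). Let $b_n=-\infty$ off the grid $t_j=j2^{-n}$, $1\le j\le n2^n$. Since $X_{t_j}$ is atomless, the values $b_n(t_j)\in[-\infty,\infty]$ can be chosen successively so that $\mathbb P(\tau_{b_n}>t_j)=p(t_j)$. Then $\mathcal P[b_n]\ge p$, which gives (3.1). Also $\mathcal P[b_n]\to p$ at continuity points. By Lemma 3.2 and right continuity, any subsequential hypo-limit $b$ satisfies $\mathcal P[b]=p$. Lemma 3.1 gives uniqueness of $\tau_b$.

Now let $b_n$ be any boundaries with $\mathcal P[b_n]=p_n\to p$ at continuity points. Again (3.1) holds. Every subsequence has a further subsequence whose hitting times converge in probability to a hitting time with survival probability $p$. This limit is unique, so the whole sequence converges. ∎

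To recover $b$ from $\tau_b$ we need a support property.

**Lemma 3.3.** *Assume (H2). If $b\in B_+$, $t>0$ and $x>b(t)$, then $\mathbb P(\tau_b>t,\ X_t<x)>0$.*

**Proof.** Take $s\in(0,t)$ with $\mathbb P(\tau_b>s)>0$. Take $y>b(s)$ in the support of the law of $X_s$ on $\{\tau_b>s\}$. The function $b$ is upper-semi-continuous and bounded above on $[s,t]$. So there are a piecewise linear $\psi$ and $\varepsilon>0$ with
$$\psi(s)=y,\qquad \psi>b+2\varepsilon\ \text{ on }[s,t],\qquad \psi(t)<x-2\varepsilon.$$
Under an equivalent measure that agrees with $\mathbb P$ on $\mathcal F_s$, the process $Y_u=X_u-X_s-\psi(u)+y$ is a martingale on $[s,t]$. It is a Brownian motion, independent of $\mathcal F_s$, run for a time at most $\kappa^2t$. Hence the event
$$\{\tau_b>s,\ |X_s-y|<\varepsilon,\ \max_{[s,t]}|Y|<\varepsilon\}$$
has positive probability. On this event, $\tau_b>t$ and $X_t<x$. ∎

**Proof of Theorem 1(2).** Let $b\in B_+$ and $p=\mathcal P[b]$. Clearly $w_b(x,t)=p(t)$ for $x\le b(t)$. Lemma 3.3 therefore gives $p\in P_+$ and
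$$b(t)=\inf\{x\mid w_b(x,t)<p(t)\}.\tag{3.2}$$
Since $p$ determines $\tau_b$, it determines $w_b$ and then $b$. Conversely, any boundary with survival probability in $P_+$ lies in $B_+$. So $\mathcal P:B_+\to P_+$ is bijective. If $p_n\to p$ in $P_+$, Lemma 3.2 identifies every subsequential hypo-limit of $\mathcal B[p_n]$ as $\mathcal B[p]$.

If $b(t)=b_-(t)$, then $\mathbb P(\tau_b=t)=0$ by (2.1) and Remark 2.1. If $b(t)>b_-(t)$, let $\tilde b$ equal $b$ on $(0,t)$, $b_-(t)$ at $t$, and $-\infty$ afterwards. Then $\tilde b\in B_+$, and Lemma 3.3 gives
$$\mathbb P(\tau_b=t)\ge\mathbb P(\tau_{\tilde b}>t,\ X_t<b(t))>0.$$
Thus $p\in P_0$ exactly when $b\in B_0$. ∎

## 4. Weak solutions of the variational inequality

In this section we assume (H3) and write $a=\sigma^2/2$. Since $\mathcal L$ is in divergence form, (1.1) can be interpreted without differentiating the coefficients.

**Definition 1.** Let $p\in P$. A *weak solution* of (1.1) is a bounded Borel function $w$ on $\mathbb R\times[0,\infty)$ with the following properties.

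1. $w(x,0)=\mathbb P(X_0>x)$, and $w_x\in L^2(\mathbb R\times(0,T))$ for every $T$.
2. For $t>0$, the function $w(\cdot,t)$ is continuous and at most $p(t)$.
3. There is a nonnegative measure $m$ on $\mathbb R\times(0,\infty)$, finite on bounded sets and carried by $\{w=p\}$, such that for all $\varphi\in C_c^\infty(\mathbb R)$ and $t>0$,
$$\int\varphi\,[w(\cdot,t)-w(\cdot,0)]\,dx+\int_0^t\!\!\int(a\varphi'+\mu\varphi)w_x\,dx\,ds=-\int_{\mathbb R\times(0,t]}\varphi\,dm.\tag{4.1}$$

**Proposition 2.** *If $p=\mathcal P[b]\in P$, then $w_b$ is a weak solution.*

**Proof.** Write $\tau=\tau_b$. The initial condition holds because $\tau>0$. Property 2 holds because $X_t$ is atomless.

In dimension one, Krylov's estimate [Krylov (1980), Chapter 2, Section 3] states that under (H2), for Borel $f$,
$$\mathbb E\int_0^T|f(X_s,s)|\,ds\le C(\kappa,T)\|f\|_{L^2(\mathbb R\times(0,T))}.$$
So $\mathbb P(\tau>s,\ X_s\in dx)\,ds$ has a density $U\in L^2(\mathbb R\times(0,T))$, and $\partial_xw_b=-U$.

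Put $\Phi(y)=\int_{-\infty}^y\varphi$. Then $\int\varphi\,w_b(\cdot,t)\,dx=\mathbb E[\Phi(X_t);\tau>t]$. Itô's formula for $\Phi(X_{t\wedge\tau})$ gives
$$\mathbb E[\Phi(X_t);\tau>t]-\mathbb E\Phi(X_0)=\int_0^t\!\!\int(a\varphi'+\mu\varphi)U\,dx\,ds-\mathbb E[\Phi(X_\tau);\tau\le t].$$
This is (4.1) with
$$m(A)=\mathbb E\Big[\int_{-\infty}^{X_\tau}\mathbf 1_A(x,\tau)\,dx;\ \tau<\infty\Big].$$
By (2.1), $m$ is carried by $\{x\le b(t)\}$, where $w_b=p$. ∎

**Proposition 3.** *Let $w_1,w_2$ be weak solutions for $p_1,p_2$. If $\eta\ge0$ and $p_1\le p_2+\eta$ on $[0,T]$, then $w_1\le w_2+\eta$ on $\mathbb R\times[0,T]$.*

**Proof.** Let $m_1,m_2$ be the associated measures, and put $z=w_1-w_2-\eta$. A superscript $\varepsilon$ denotes convolution in $x$ with an even, nonnegative, compactly supported mollifier $\varrho_\varepsilon$. By (4.1),
$$z^\varepsilon(x,t)=-\eta+\int_0^t\big[\partial_x(az_x)^\varepsilon-(\mu z_x)^\varepsilon\big]ds+\int_{\mathbb R\times(0,t]}\varrho_\varepsilon(x-y)\,(m_2-m_1)(dy,ds).$$
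For each $x$, this is right continuous and of bounded variation in $t$. For any such function $f$, convexity gives
$$\tfrac12f_+(t)^2-\tfrac12f_+(0)^2\le\int_{(0,t]}f_+\,df.$$
Apply this to $z^\varepsilon(x,\cdot)$, and write $v=(z^\varepsilon)_+$. Multiply by $\zeta^2$, where $\zeta\in C_c^\infty(\mathbb R)$, integrate in $x$, and discard the nonpositive term containing $m_1$. For $t\le T$ we obtain
$$\tfrac12\int\zeta^2v(\cdot,t)^2\le-\int_0^t\!\!\int\big[(az_x)^\varepsilon(\zeta^2v)_x+(\mu z_x)^\varepsilon\zeta^2v\big]+\int_{\mathbb R\times(0,t]}(\zeta^2v)^\varepsilon\,dm_2.$$

Let $\varepsilon\searrow0$. By continuity in $x$ and dominated convergence, the last term tends to $\int_{\mathbb R\times(0,t]}\zeta^2z_+\,dm_2$. This vanishes, since $z\le p_1-p_2-\eta\le0$ on $\{w_2=p_2\}$. Also $v\to z_+$ in $L^2(0,T;H^1_{\rm loc})$. Ellipticity and Young's inequality then give
$$\int\zeta^2z_+(\cdot,t)^2\,dx\le C(\kappa)\int_0^t\!\!\int(\zeta^2+\zeta'^2)z_+^2\,dx\,ds.$$
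Since $z$ is bounded, we may let $\zeta\to e^{-|x|}$ in $H^1$. Gronwall's lemma and continuity in $x$ yield $z_+=0$. ∎

**Proof of Theorem 1(3).** Existence follows from Theorem 1(1) and Proposition 2. Uniqueness follows from Proposition 3 with $\eta=0$. The formula for $\mathcal B[p]$ is (3.2). ∎

**Remark 4.1.** For smooth coefficients and $p\in P_0$, the weak solution is the viscosity solution of Chen et al. (2011), since both equal $w_b$.

## 5. Hölder dependence on the data

Let $\omega(h)$ be the modulus of continuity of $X$ on $[0,T+1]$. Under (H2), the oscillation of $X$ on an interval of length $2h\le2$ has eighth moment at most $Ch^4$. A union bound over $O(1/h)$ such intervals gives
$$\mathbb P(\omega(h)>h^{1/4})\le Ch.\tag{5.1}$$

**Proof of Theorem 1(4).** (a) By enlarging $C$ we may assume $h\le\delta/2$. On the event in question, apply the hypothesis at $s=\tau_1$. Since $X_s\le b_1(s)$ and $\tau_2>t+h$,
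$$0<Z_{[\delta/2,\,t+h]}(b_2)\le\omega(h)+\sqrt h.$$
By (1.3) and (5.1), the probability is at most $C(h+h^{\alpha_1/4})$.

(b) By Proposition 3, $|w_{b_1}-w_{b_2}|\le\eta$ up to time $T$. For $0<s\le T$ and real $x\le b_1(s)$, we have $w_{b_1}(x,s)=p_1(s)$, and hence $p_2(s)-w_{b_2}(x,s)\le2\eta$. Therefore
$$\mathbb P(\tau_2>s,\ X_s\le b_1(s))\le2\eta.\tag{5.2}$$

Put $h=\sqrt\eta$. Divide $[\delta,t]$ into $n\le1+T/h$ closed intervals of length at most $h$. In each, choose a maximizer of $b_1$; such points are the landmark points of Chen et al. (2011). Let $\hat b=b_1$ at these points and $\hat b=-\infty$ elsewhere, and put $Z=Z_{[\delta,t]}(\hat b)$.

On $\{\delta\le\tau_1\le t\}$ we have $Z\le\omega(h)$. By (5.2), $\mathbb P(Z\le0,\ \tau_2>t)\le2n\eta$. Thus
$$\mathbb P(\delta\le\tau_1\le t<\tau_2)\le2n\eta+\mathbb P(0<Z\le\omega(h))\le C(\eta^{1/2}+\eta^{\alpha_1/8}).\qquad∎$$

**Remark 5.1.** Inequality (5.2) also controls the boundaries themselves. In the setting of (b), suppose that $0<s<s+h\le T$ and $p_2(s)-p_2(s+h)>3\eta$. Then
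$$\max_{[s,s+h]}b_2\ge b_1(s)-r,\qquad r=\kappa h+\kappa\sqrt{2h\log(1/\eta)}.$$
Indeed, the event $\{s<\tau_2\le s+h,\ X_s>b_1(s)\}$ has probability greater than $\eta$. By the exponential martingale inequality, $\min_{[s,s+h]}X<X_s-r$ has probability at most $\eta$. So on some path in the first event, $b_2(\tau_2)\ge X_{\tau_2}\ge b_1(s)-r$.

## 6. Failure of existence for singular coefficients

Klump and Savov (2023) observed that a reflecting barrier can prevent existence. The next lemma shows that any contact without crossing does so.

**Lemma 6.1.** *Suppose $\tau_b>0$ a.s. and $\mathbb P(\tau_b<\tau_b^\circ)>0$. Then no boundary has survival probability*
$$p(t)=\tfrac12\mathbb P(\tau_b>t)+\tfrac12\mathbb P(\tau_b^\circ>t).$$

**Proof.** Let $\rho$ be $\tau_b$ or $\tau_b^\circ$ according to an independent fair coin. It is compatible with $b$ and has survival probability $p$. If $\mathcal P[b_1]=p$, Lemma 3.1 gives $\rho=\tau_{b_1}$ a.s. Independence of the coin forces $\tau_b=\tau_{b_1}=\tau_b^\circ$ a.s., a contradiction. ∎

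**Proof of Theorem 3(1).** Since $\sigma>0$ and $\sigma^{-2}$ is locally integrable, the equation has a nonexploding weak solution, unique in law [Karatzas and Shreve (1991), Section 5.5]. It is a regular recurrent diffusion in natural scale, with speed measure $2\sigma^{-2}dx$. We use the following standard facts [Itô and McKean (1965), Chapters 4–6; Revuz and Yor (1999), Chapter XII].

- The transition density with respect to the speed measure exists and is positive. Its value $u(t)$ at $(0,0)$ is nonincreasing in $t$.
- The local time $\ell$ at $0$ can be normalized so that $\mathbb E\,d\ell_t=u(t)\,dt$.
- Let $\mathbf n=\mathbf n_++\mathbf n_-$ be the excursion measure, split by sign, and let $\zeta$ be the duration. Starting times and excursions have joint intensity $u(s)\,ds\otimes\mathbf n$, and $\int_0^\infty e^{-\lambda s}u(s)\,ds=1/\mathbf n(1-e^{-\lambda\zeta})$.

On each half-line, multiplying space by $r$ multiplies time by $r^{2-2a_\pm}$, and excursions higher than $r$ have mass proportional to $1/r$. Therefore, with constants $c_\pm>0$,
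$$\mathbf n_\pm(\zeta>h)=c_\pm h^{-\beta_\pm},\qquad\beta_\pm=\frac1{2-2a_\pm}\in(0,1).$$
It follows that
$$t\,u(t)\le e\int_0^\infty e^{-s/t}u(s)\,ds\le Ct^{\beta_+}.\tag{6.1}$$

*The case $a_-<a_+$.* We find a set of times that meets the zeros of $X$ but only finitely many negative excursions. Choose $d$ with
$$1-\beta_+<d<1-\beta_-.$$
Let $K=\bigcap K_n\subset[1,2]$ be the symmetric Cantor set whose $n$th stage $K_n$ consists of $2^n$ intervals of length $2^{-n/d}$. The uniform probability density $f_n$ on $K_n$ satisfies $\int_If_n\le C|I|^d$ for all intervals $I$, uniformly in $n$.

For $Y_n=\int f_n\,d\ell$ we have $\mathbb EY_n\ge u(2)>0$. By the Markov property, (6.1) and $d>1-\beta_+$,
$$\mathbb EY_n^2=2\iint_{s<t}f_n(s)f_n(t)u(s)u(t-s)\,ds\,dt\le C.$$
So the probability that $X$ vanishes somewhere on $K_n$ is bounded below. By compactness, $X$ has a zero in $K$ with positive probability.

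The expected number of negative excursions that meet $K$ is at most
$$c_-\int_0^2u(s)\operatorname{dist}(s,K)^{-\beta_-}ds\le C+C\sum_n2^n\,2^{-n(1-\beta_-)/d}<\infty.$$
Moreover, $K$ is Lebesgue null, so the intensity formula shows that a.s. no excursion starts or ends in $K$. Thus every zero in $K$ has a neighborhood $J$, compact with rational endpoints, such that $X\ge0$ on $K\cap J$. For some deterministic $K'=K\cap J$, the event
$$F=\{\min_{K'}X=0\}$$
therefore has positive probability.

We now build a boundary for which both crossing times are atomless on $(0,\infty)$. Let $t_1,t_2,\dots$ be the points of $K'$ that are isolated from the left. Choose $\varepsilon_j\in(0,1/2)$ so that $[t_j-\varepsilon_j,t_j)$ misses $K'$ and
$$\mathbb P\Big(X_{t_j}>0,\ \min_{[t_j-\varepsilon_j,t_j]}X\le0\Big)\le2^{-j-1}\mathbb P(F).$$
Define
$$b(t)=\begin{cases}0,&t\in K',\\ \log\big(1-(t_j-t)/\varepsilon_j\big),&t_j-\varepsilon_j<t<t_j,\\ -\infty,&\text{otherwise.}\end{cases}$$
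This is a boundary with $b=b_-$ and $\tau_b\ge1/2$. By (2.1), neither $\tau_b$ nor $\tau_b^\circ$ has an atom in $(0,\infty)$. On $F$, a.s. $X_{t_j}>0$ for every $j$, so
$$\mathbb P(\tau_b\le2,\ \tau_b^\circ=\infty)\ge\tfrac12\mathbb P(F)>0.$$
The function $p$ of Lemma 6.1 thus lies in $P_0$ and is not attained.

*The case $a_-\ge a_+$.* It suffices to prove (1.4). For $0<t\le1$, since $\beta_-\ge\beta_+$,
$$\mathbb P(X_t<0)=c_-\int_0^tu(s)(t-s)^{-\beta_-}ds\ge\frac{c_-}{c_+}\mathbb P(X_t>0).$$
So $\mathbb P(X_t<0)$ is bounded below on $(0,1]$. By Blumenthal's zero–one law, along any deterministic sequence of positive times decreasing to $0$, a.s. $X$ is negative infinitely often.

Fix $b$ and $J$, and let $\theta$ be the first time in $J$ at which $X\le b$. Consider the event $\{Z_J(b)=0\}$. Away from $0$, the function $\sigma+\sigma^{-1}$ is locally bounded. Applying (2.7) to the intersections of $J$ with rational intervals, we find that $X_\theta=b(\theta)=0$ a.s. on this event.

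The set $\{t\in J\mid b(t)=0\}$ has only countably many points isolated from the right. Since the marginals are atomless, $\theta$ a.s. avoids them on this event. The strong Markov property at $\theta$ then gives, a.s., a later $t\in J$ with $X_t<0=b(t)$. Hence $\mathbb P(Z_J(b)=0)=0$. ∎

**Remark 6.1.** By the occupation formula, $\int_0^t\sigma(X_s)^{q}\,ds<\infty$ a.s. whenever $\sigma^{q-2}$ is locally integrable. For any fixed real $q$, this holds when $|a_\pm|$ are small. This justifies the comment after Theorem 3.

**Proof of Theorem 3(2).** Let $X$ be a Bessel process of dimension $d\in(q,2)$ with $X_0=1$. Then $\sigma\equiv1$ and $\mu_t=(d-1)/(2X_t)$ for $X_t>0$ [Revuz and Yor (1999), Chapter XI]. Its transition density from $1$ is $O(x^{d-1})$ near $0$, uniformly on bounded time intervals. So $\mathbb E\int_0^t|\mu_s|^q\,ds<\infty$. For $b\equiv0$, the time $\tau_b$ is finite, positive and atomless, while $\tau_b^\circ=\infty$. Lemma 6.1 applies, with $p\in P_0$. ∎

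**Proof of Theorem 3(3).** We give an explicit instance of the localization effect studied by Gurel-Gurevich, Peres and Zeitouni (2014). Fix $\beta>0$ and a large $R\ge2$. For $t<1$ put
$$y=\frac{x}{\sqrt{1-t}},\qquad r=\sqrt{1+y^2},\qquad v=(R-r)_+,\qquad f(y)=v^2.$$
Let $\sigma^2(x,t)=2R^2$ when $t<1$ and $r^3\ge4R$, and let $\sigma^2=1$ otherwise. Let $X$ be a weak solution with $\mu\equiv0$ and $X_0=0$, which exists by Krylov (1980, Chapter 2, Section 6).

For $r<R$ we have $yf'\ge-2vr$ and $f''=2y^2/r^2-2v/r^3$. If also $r^3\ge4R$, then $f''\ge1$, so $\sigma^2f''\ge2R^2\ge2vr$. If $r^3<4R$, then $f''\ge-2v$, and $\beta v\ge2r+2$ once $R$ is large. Thus
$$\beta f+yf'+\sigma^2f''\ge0\qquad\text{for a.e. }y.$$
Since $f'$ is Lipschitz, the Itô–Krylov formula [Krylov (1980), Chapter 2, Section 10] shows that $(1-t)^{-\beta/2}f(X_t/\sqrt{1-t})$ is a submartingale on $[0,1)$. The function $f$ is maximal at $0$ and vanishes for $|y|\ge R$. Consequently,
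$$\mathbb P\big(|X_t|\le R\sqrt{1-t}\big)\ge(1-t)^{\beta/2}.$$
Take $b\equiv0$ and $J=\{t\}$ in (1.3), and let $t\nearrow1$. No exponent greater than $\beta$ is possible when $\kappa\ge\sqrt2R$. ∎
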